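\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\bc}{\mathbf c}

\begin{document}

\title{Knot Floer homology and the growth of the Kakimizu complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a hyperbolic knot in $S^3$ of genus $g$, let $n>0$, and suppose
that $\rk\HFK(K,g)<2^{n+1}$. We prove that a genus $g$ Seifert surface of
$K$ can be made disjoint from at most $\binom{2n}{n}-2$ others, and that at
most $\binom{nd+n}{n}-\binom{nd}{n}$ lie within distance $d$ of it in the
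Kakimizu complex. These bounds do not involve the genus, and they are
attained for all $n$ and $d$. More precisely, for every value of the rank
and all $k$ and $d$, we find the largest possible number of $k$-tuples of
pairwise disjoint genus $g$ Seifert surfaces in a ball of radius $d$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $K\subset S^3$ be a knot of genus $g$ with exterior $X$. We regard
Seifert surfaces as properly embedded in $X$, and call two of them
equivalent when an ambient isotopy of $X$ carries one to the other. The
following complex is due to Kakimizu \cite{Ka}.

\begin{defn}
The complex $MS(K)$ has one vertex for each equivalence class of genus $g$
Seifert surfaces, and one simplex for each set of classes with pairwise
disjoint representatives. Distances are measured in its $1$-skeleton. For a
vertex $R$ and integers $k,d\ge1$, let $\nu_{k,d}(R)$ be the number of
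unordered $k$-tuples of vertices, with repetitions allowed, that span a
simplex and lie within distance $d$ of $R$.
\end{defn}

Thus $\nu_{1,d}(R)$ is the size of the ball of radius $d$ about $R$, and
$\nu_{1,1}(R)-1$ is the valence of $R$. Scharlemann and Thompson \cite{ST}
proved that $MS(K)$ is connected. Juh\'asz \cite{J3} proved that
$\dim MS(K)<n$ whenever $n>0$ and the rank $r=\rk\HFK(K,g)$ of the top term
of knot Floer homology is less than $2^{n+1}$. His theorem limits how many
surfaces can be disjoint from one another. For $n\ge2$ it does not limit how
many can be disjoint from a given surface, since those may intersect each
other.

The purpose of this paper is to count such surfaces, with the best possible
bound for every value of $r$. If $r=1$ then $MS(K)$ is a point, so let $r>1$.
Suppose that $r$ is a product of $q$ primes, exactly $a$ of which equal $2$,
and put
\begin{equation}\label{eq:zeta}
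m=\min(a+1,q),\qquad \zeta_r(x)=x^{q-m}\binom{mx}{m}.
\end{equation}
We show in Theorem \ref{thm:upper} that if $K$ is hyperbolic then
\begin{equation}\label{eq:main}
\nu_{k,d}(R)\le \zeta_r(kd+1)-\zeta_r(kd)
\end{equation}
for all $R$, $k$ and $d$. We show in Theorem \ref{thm:sharp} that for every
$r>1$ and every $d$ there is a hyperbolic knot for which equality holds for
all $k$. For example, the largest possible ball of radius $d$ has $2d+1$
vertices if $r=9$, has $4d+1$ vertices if $r=4$ or $6$, and has
$(27d^2+9d+2)/2$ vertices if $r=8$.

The right side of \eqref{eq:main} has degree $q-1$ in $k$, while a
$q$-simplex would contribute $\binom{k+q}{q}$ tuples. So \eqref{eq:main}
contains Juh\'asz's theorem for hyperbolic knots. The restriction to
hyperbolic knots cannot be dropped, because Banks \cite{Ba} found a satellite
knot for which $MS(K)$ has a vertex of infinite valence.

For hyperbolic knots $MS(K)$ is finite \cite{Wi}, but its size is not bounded
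in terms of $g$ \cite{Ts}. Lackenby and Tsvietkova \cite{LT} bound it in
terms of $g$ and the volume. Sakuma and Shackleton \cite{SS} bounded the
diameter in terms of $g$, and Chen and Shen \cite{CS} lowered that bound to
$6g-4$. Valdez-S\'anchez \cite{VS} described the complex when $g=1$.

Floer homology enters our proof as it does in \cite{J3}, through the product
formula for horizontal decompositions. We also use Kakimizu's cut-and-paste
in the infinite cyclic cover and the resulting order on surfaces, which was
developed by Przytycki and Schultens \cite{PS} and by Haettel
\cite[Section 9.7]{Ha}. The closest earlier work on the topological side is
that of Agol and Zhang \cite{AZ}. They showed that the non-product pieces of
the complement of a maximal family of disjoint surfaces do not depend on the
family, and they singled out the special role of the solid torus with four
longitudinal sutures. We keep track of how these solid tori combine. This
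labels surfaces by chains of noncrossing partitions, which we then count.

We now collect the results that we shall quote. For sutured manifolds and
their Floer homology $SFH$ we follow the terminology of \cite{J3,J4}. In
particular $S^3(R)$ is the sutured manifold complementary to a Seifert
surface $R$. For a knot, it is taut exactly when $R$ has minimal genus.

\begin{thm}\label{thm:sfh}
Let $(M,\gamma)$ be an irreducible balanced sutured manifold with $H_2(M)=0$.
\begin{enumerate}
\item If $R$ has minimal genus then $SFH(S^3(R))\cong\HFK(K,g)$
\cite[Theorem 1.5]{J2}.
\item If $(M,\gamma)$ is not taut then $SFH(M,\gamma)=0$
\cite[Proposition 9.18]{J1}. If it is taut and not a product then
$\rk SFH(M,\gamma)\ge2$ \cite{J2,J4}.
\item The rank is multiplicative under disjoint union, and under horizontal
decomposition of a taut $(M,\gamma)$ \cite[Proposition 8.6]{J2}. It is
unchanged by decomposition along a product disc \cite[Lemma 9.13]{J1}.
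\item If $H_1(M,R_-(\gamma))$ is infinite then $SFH(M,\gamma)$ has Euler
characteristic zero, and so has even rank
\cite[Theorem 1 and Proposition 5]{FJR}.
\item If $M$ is a solid torus with $2s$ sutures, each winding $p\ge1$ times
around it, then $\rk SFH(M,\gamma)=2^{s-1}p$ \cite[Section 9]{J4}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:GF}
A compact orientable surface that maps to $X$ with boundary a longitude has
genus at least $g$ \cite[Section 6]{Ga}. If $K$ is hyperbolic and not
fibered, then every genus $g$ Seifert surface is quasi-Fuchsian \cite{Fe}.
\end{thm}

We freely use the following standard facts about compact irreducible
$3$-manifolds. An incompressible surface that is homotopic rel boundary into
an incompressible part of the boundary is parallel into it. Properly
homotopic essential surfaces are isotopic, and they are parallel if they are
disjoint \cite[Section 5]{Wa}. An essential singular annulus with boundary in
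a given incompressible subsurface of the boundary gives an essential embedded
one \cite[Chapter VIII]{Ja}. A taut sutured manifold is a product if $R_-$ is
connected and carries its fundamental group \cite[Chapter 10]{He}.

\begin{defn}
For $s,p\ge1$, let $NC(s,p)$ be the lattice of those noncrossing partitions
of $sp$ points on a circle that are invariant under the rotation of order
$p$. It is a sublattice of $NC(sp,1)$. For a finite lattice $Q$, the
\emph{zeta polynomial} $\zeta_Q(x)$ counts the sequences
$\pi_1\le\dots\le\pi_{x-1}$ in $Q$. We write $0$ and $1$ for the least and
greatest elements of $Q$.
\end{defn}

Take a disc with a cone point of order $p$ (no cone point if $p=1$), and
divide its boundary into $2s$ arcs, called alternately lower and upper. A
\emph{diagram} is an isotopy class of $s$ disjoint chords that avoid the cone
point and pair the endpoints of these arcs. The lift of a diagram to the
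$p$-fold cover partitions the $sp$ lower arcs according to the regions
containing them. This identifies diagrams with the elements of $NC(s,p)$. A
nondecreasing sequence can be drawn disjointly, with each diagram on the
upper side of the previous one. For $p\ge2$ the lattice does not depend on
$p$, and it is Reiner's noncrossing partition lattice of type B.

\begin{prop}[\cite{Kr,Re}]\label{prop:NC}
The lattice $NC(s,1)$ has rank $s-1$ and zeta polynomial
$\frac1s\binom{sx}{s-1}$. For $p\ge2$, the lattice $NC(s,p)$ has rank $s$ and
zeta polynomial $\binom{sx}{s}$. These lattices are relatively complemented:
if $u\le w\le v$, then some $w'$ satisfies $w\wedge w'=u$ and $w\vee w'=v$.
\end{prop}

\section{The results}

Until the end of the proof of Theorem \ref{thm:upper}, the knot $K$ is
hyperbolic and $r>1$, so $K$ is not fibered. Let $\Xt$ be the infinite cyclic
cover of $X$, let $\tau$ generate its deck group, and say that $\tau$ moves
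points up. The group $G=\pi_1(\Xt)$ contains no $\mathbb Z^2$. Each of its
nontrivial elements lies in a unique maximal cyclic subgroup, and that
subgroup is its own normalizer. Since $\Xt$ is irreducible and $H_2(\Xt)=0$,
every closed surface in $\Xt$ bounds a compact region. A torus containing a
loop that is essential in $\Xt$ bounds a solid torus.

\begin{defn}
A \emph{level} is a compact, connected, orientable, properly embedded surface
of genus $g$ in $\Xt$ whose boundary is a core circle of the annulus
$\partial\Xt$. It separates the two ends of $\Xt$. We consider levels up to
isotopy, and write $S<T$ if $S$ and $T$ are not isotopic and $T$ can be
isotoped to lie above $S$. The sutured manifold between them is denoted by
$N(S,T)$. We say that $T$ \emph{covers} $S$ if $S<T$ and no level lies
strictly between them.
\end{defn}

Theorem \ref{thm:GF} has the following consequence.
\begin{itemize}
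\item[$(*)$] Let $F\subset\Xt$ be a compact, orientable, properly embedded
surface without sphere components, whose boundary is one core circle. Then
$\chi(F)\le1-2g$, and in case of equality $F$ consists of a level and tori.
\end{itemize}
Hence levels are incompressible, and $N(S,T)$ is taut and not a product when
$S<T$. By the standard facts above, $\le$ is a partial order. A finite chain
is realized by disjoint surfaces, uniquely up to ambient isotopy. Chains in
an interval $[S,U]$ have bounded length by Kneser--Haken finiteness. Two
genus $g$ Seifert surfaces are equivalent exactly when they have isotopic
lifts.

Let $\Gamma_T\le G$ be the fundamental group of the part of $\Xt$ below $T$,
with base point far down on $\partial\Xt$.

\begin{lem}\label{lem:group}
If $\Gamma_T\subset\Gamma_{T'}$ then $T\le T'$.
\end{lem}

\begin{proof}
Isotope $T$ so that $\partial T$ is below $\partial T'$ and, subject to this,
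$T\cap T'$ has as few components as possible. Suppose that it is nonempty.
The lifts of $T'$ to the universal cover have a dual tree, and $\Gamma_{T'}$
is the stabilizer of the vertex $v$ containing the base point. They cut the
lift of $T$ stabilized by $\pi_1(T)\subset\Gamma_T$ into finitely many
$\pi_1(T)$-orbits of pieces. As $\pi_1(T)$ fixes $v$, there is a piece whose
vertex is farthest from $v$. It misses the preimage of $\partial T$, since
the pieces meeting that preimage lie over $v$. So its whole boundary lies on
one lift of $T'$. Its image in $T$ is therefore homotopic rel boundary into
$T'$, and hence parallel into $T'$. This contradicts minimality.
\end{proof}

Next we describe the simplest manifolds $N=N(S,Z)$. A \emph{product annulus}
is an incompressible annulus running from $S$ to $Z$. An \emph{essential
annulus} is an incompressible annulus with both boundary curves on $S$, or
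both on $Z$, that is not parallel into that level. A family $\cA$ of disjoint
product annuli cuts $N$ into sutured pieces $B$, with bottom $B_-\subset S$
and top $B_+\subset Z$. We use the same two terms for annuli in a piece.

Replacing $B_-$ by $B_+$ in $S$, and conversely in $Z$, shows by $(*)$ that
$\chi(B_-)=\chi(B_+)$. A \emph{horizontal surface} in $B$ is an
incompressible surface without closed components that is bounded by the cores
of the sutures, separates $B_-$ from $B_+$, and has Euler characteristic
$\chi(B_-)$. A choice of horizontal surface in every piece gives a level.
Indeed, a closed component would be crossed just once by an arc from $S$ to
$Z$ in one of the annuli, and this is impossible. Conversely, by $(*)$, a
level that meets each annulus of $\cA$ in one core circle meets every piece
in a horizontal surface.

\begin{defn}
A piece $B$ is a \emph{block} if it is of one of the following kinds.
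\begin{itemize}
\item It is a product.
\item It is \emph{toral of type $(s,p)$}: a solid torus for which $B_-$
consists of $s$ annuli, each winding $p$ times around $B$. Such a block is
Seifert fibered over a disc with a cone point of order $p$. It is a product
only if $s=p=1$.
\item It is \emph{rigid}: it is not a product, it contains no essential
annulus, each of its product annuli is parallel to a suture, and each of its
horizontal surfaces is parallel to $B_-$ or $B_+$.
\end{itemize}
A block is \emph{nontrivial} if it is not a product. We call $N$
\emph{elementary} if some family $\cA$ cuts it into blocks. The family is
\emph{reduced} if none of its annuli has toral blocks on both sides or
products on both sides.
\end{defn}

A nontrivial block contains no essential product disc. For rigid blocks this
is \cite[Lemma 2.13]{J4}. If a block $B$ is not toral, then no component of
$B_\pm$ is an annulus. For rigid $B$, such a component together with the two
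adjacent sutures would push in to an essential annulus.

A connected union of toral blocks is $\pi_1$-injective and bounded by tori.
As $G$ contains no $\mathbb Z^2$, it is again a toral block. So every
decomposition into blocks can be reduced by deleting annuli. In a reduced
decomposition, the bottom annuli of the toral blocks are pairwise
non-parallel in $S$, and the top annuli are pairwise non-parallel in $Z$.

The same reasoning gives a \emph{filling argument}. Suppose that a union of
blocks, glued along sutures, has bottom $S$, and that its top consists of a
level $Z$ and some tori. Each of these tori is made of top annuli of toral
blocks, and bounds a solid torus. Adding these solid tori to the adjacent
toral blocks shows that $N(S,Z)$ is elementary.

For example, let $A$ be an essential annulus with boundary on a level $S$.
The frontier of a neighborhood of $S\cup A$ on the side of $A$ consists, by
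$(*)$, of a level $S'$ and at most one torus. We say that $S'$ is obtained by
\emph{surgery} along $A$. The region between $S$ and $S'$ is elementary, with
a single nontrivial block, of type $(2,1)$ or $(1,p)$. Surgery on $S'$ along
an essential annulus in this block gives back $S$.

The lifts of a level to the universal cover of $\Xt$ will be called
\emph{walls}. A lift of $N(S,Z)$ has lower walls, which cover $S$, and upper
walls, which cover $Z$. If $C\le G$ is a maximal cyclic subgroup, a
\emph{$C$-wall} is a wall preserved by a nontrivial element of $C$.

\begin{lem}\label{lem:annuli}
Let $N=N(S,Z)$ be elementary, with reduced family $\cA$.
\begin{enumerate}
\item Any family of disjoint annuli, each a product annulus or an essential
annulus, can be isotoped off $\cA$. The essential ones then lie in nontrivial
toral blocks.
\item Up to isotopy, the nontrivial blocks do not depend on $\cA$.
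\item Let $\widetilde N$ be a lift of $N$, and $C$ a maximal cyclic subgroup.
Suppose that $\widetilde N$ contains a lift $\widetilde V$ of a nontrivial
toral block, of type $(s,p)$, whose stabilizer lies in $C$. Then
$\widetilde V$ is unique, and the $C$-walls of $\widetilde N$ are the $sp$
lower and $sp$ upper walls meeting $\widetilde V$. If there is no such
$\widetilde V$, then $\widetilde N$ has at most one lower and at most one
upper $C$-wall.
\item The stabilizer of a lifted rigid block in $\widetilde N$ preserves no
wall of $\widetilde N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Minimize the intersection with $\cA$. Innermost disc and outermost arc
arguments leave only essential circles and arcs from $S$ to $Z$. Every
annulus of $\cA$ borders a nontrivial block. So if arcs occur, we find a
product disc in a nontrivial block. This disc is inessential, which lets us
reduce the intersection.

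Every annulus of $\cA$ also borders a block $B$ that is not toral. So if
circles occur, we find an annulus in such a $B$ with one boundary curve on a
suture and the other on a suture or in $B_\pm$. Slide the curves off the
sutures so that both lie in $B_-$ or both lie in $B_+$. The resulting annulus
is parallel into $B_\pm$, which has no annular component. Hence the original
annulus is parallel into one suture, or into the union of a suture and a
collar of its boundary in $B_\pm$. Again the intersection can be reduced. The
last assertion holds because products and rigid blocks contain no essential
annuli.

(2) By (1), a second reduced family can be made disjoint from $\cA$. The two
families together cut $N$ into blocks. For either family, the nontrivial
blocks are, up to isotopy, the rigid pieces of this common refinement and the
non-product components of the union of its toral pieces.

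(3) The lifted blocks in $\widetilde N$ are the vertices of a tree, whose
edges are the lifts of the annuli of $\cA$. Those meeting a given wall form a
subtree, and each of them meets that wall in a connected set. Suppose that
$f\ne1$ preserves two lower walls $w\neq w'$. Their subtrees share no edge,
so $f$ has no axis. Thus $f$ fixes a vertex in each subtree, and the path
between these vertices. This gives $f$-invariant lower walls
$w=w_0,\dots,w_j=w'$ such that $w_{i-1}$ and $w_i$ meet a common
$f$-invariant lifted block. If $w_{i-1}\ne w_i$, that block contains an
essential singular annulus, so it is nontrivial and toral.

The bottom annuli of the toral blocks are pairwise non-parallel in $S$.
Hence an $f$-invariant lower wall contains at most one $f$-invariant lift of
such an annulus. It follows that $w$ and $w'$ meet a common $f$-invariant
lift of a nontrivial toral block, and that neither meets another one. The
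same holds for upper walls. Since finitely many $C$-walls are always
preserved by a common nontrivial element of $C$, this proves (3).

(4) The subtrees of two distinct lower walls share at most one vertex. So by
the proof of (3), the two walls have cyclic common stabilizer. Suppose that
the stabilizer of a lifted rigid block $\widetilde B$ preserves a wall $w$,
say a lower one. Each lower wall meeting $\widetilde B$ is preserved by a
non-abelian subgroup of this stabilizer, and therefore equals $w$. Then $B_-$
is connected and carries $\pi_1(B)$, so $B$ is a product, a contradiction.
\end{proof}

Call a level in an elementary $N$ \emph{standard} if it is assembled from a
parallel copy of $B_-$ or $B_+$ in each product or rigid block, and the
preimage of a diagram in each nontrivial toral block.

\begin{lem}\label{lem:standard}
Every level $T$ in an elementary $N=N(S,Z)$ is isotopic to a standard one.
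Consequently, if $S<T<Z$ then $N(S,T)$ and $N(T,Z)$ are elementary. Their
nontrivial blocks are the rigid blocks of $N$ and the non-product pieces into
which $T$ cuts the toral blocks.
\end{lem}

\begin{proof}
The assertion about $N(S,T)$ and $N(T,Z)$ is clear when $T$ is standard.
We may assume that $T$ meets $\cA$ in core circles, and we use induction on
their number. Suppose that $T$ meets each annulus once. Then it meets each
block in a horizontal surface. In a toral block this surface consists of
annuli, which are isotopic to unions of fibers. So $T$ is standard after an
isotopy.

Otherwise, let $A\subset\cA$ be an annulus between two adjacent circles. If
$A$ is parallel into $T$, an isotopy removes these circles. If not, surgery
along $A$ gives a level $T'$ that meets $\cA$ in fewer circles, and we may
take $T'$ to be standard. Now $T$ is obtained from $T'$ by surgery along an
essential annulus in $N(S,T')$ or $N(T',Z)$. By Lemma \ref{lem:annuli}(1),
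this annulus can be isotoped into a piece of a toral block of $N$, and then
to a union of fibers. The surgery therefore only changes the diagram in that
block, so $T$ is isotopic to a standard level.
\end{proof}

\begin{lem}\label{lem:largest}
If $T$ covers $S$, then $N(S,T)$ is elementary and has exactly one nontrivial
block, which is rigid or of type $(2,1)$ or $(1,p)$. If $S<U$, then among the
levels $Z$ with $S<Z\le U$ and $N(S,Z)$ elementary there is a largest one.
\end{lem}

\begin{proof}
Let $T$ cover $S$. If $N(S,T)$ contains an essential annulus, surgery along
it turns one of $S,T$ into the other. The first assertion follows in this
case, and there is then an essential annulus with boundary on $S$. Otherwise,
cut $N(S,T)$ along a maximal family of non-parallel product annuli, as in
\cite[Proposition 2.16]{J4}. A horizontal surface in one piece, together with
copies of the bottoms of the others, forms a level. This level is parallel to
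$S$ or $T$, and product annuli cut a product into products. Hence every piece
is a product or rigid. There is only one rigid piece, since two would give a
level strictly between $S$ and $T$.

Now choose $Z\in(S,U]$ maximal with $N(S,Z)$ elementary. We claim that
$T\le Z$ for every $T\le U$ that covers $S$. Suppose that $T\not\le Z$.

First assume that $T$ is obtained by surgery along an essential annulus $A$
with boundary on $S$. Minimize $A\cap Z$ by an isotopy in $N(S,U)$. The
intersection is nonempty because $T\not\le Z$, and it cuts $A$ into product
annuli and essential annuli. By Lemma \ref{lem:annuli}(1), we may assume that
those below $Z$ lie in blocks of $N(S,Z)$. Let $A'$ be one that lies above
$Z$. Each boundary curve of $A'$ is the top of a product annulus in a block,
or else it lies in the top of a toral block. In the second case it is the top
of a product annulus parallel to a suture. So there are two disjoint product
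annuli, contained in blocks, whose tops form $\partial A'$. A neighborhood of
the union of these annuli and $A'$ is a block of type $(2,1)$. By the filling
argument, surgery on $Z$ along $A'$ gives a level $Z'\in(Z,U]$ with $N(S,Z')$
elementary. This contradicts maximality.

Next assume that $N(S,T)$ contains no essential annulus. Put $T$ and $Z$ in
minimal position in $N(S,U)$, with disjoint boundaries, and write
$N_T=N(S,T)$ and $N_Z=N(S,Z)$. The tops of $N_T\cap N_Z$ and $N_T\cup N_Z$
are made of the pieces of $T$ and $Z$, none of which is a disc. Their Euler
characteristics add up to $2(1-2g)$. By $(*)$, each top consists of a level
and tori. A torus in the top of $N_T\cap N_Z$ would contain an annular
component of $Z\cap N_T$. That annulus would be parallel into $T$, contrary
to minimality. So the top of $N_T\cap N_Z$ is a level below both $T$ and $Z$.
As $T$ covers $S$ and $T\not\le Z$, this level is parallel to $S$.

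Thus $N_T\cap N_Z$ is a product. The vertical annuli over $T\cap Z$ split it
into $P\times I$ and $P'\times I$, where $P=Z\cap N_T$ and $P'=T\cap N_Z$.
These are product annuli in both $N_T$ and $N_Z$, and along them we have
splittings
\[
N_T=N'\cup(P'\times I),\qquad N_Z=(P\times I)\cup N'',\qquad
N_T\cup N_Z=N'\cup N''.
\]
By Lemma \ref{lem:annuli}(1), both $N'$ and $N''$ are unions of blocks. The
filling argument gives a level $Z'\le U$, lying above both $T$ and $Z$, with
$N(S,Z')$ elementary. This again contradicts maximality, and the claim is
proved.

Finally, let $Z''\le U$ be any level with $N(S,Z'')$ elementary. Each rigid
block of $N(S,Z'')$, and each atom of the lattice of diagrams in a toral
block, defines a standard level. This level covers $S$ by Lemma
\ref{lem:standard}. By van Kampen's theorem, the groups $\Gamma_T$ of these
levels generate $\Gamma_{Z''}$. The claim gives
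$\Gamma_{Z''}\subset\Gamma_Z$, so $Z''\le Z$ by Lemma \ref{lem:group}.
\end{proof}

Fix a genus $g$ Seifert surface $R$ with a lift $R_0$. Choose a maximal chain
\[
R_0=S_0<S_1<\dots<S_l=\tau R_0,
\]
and extend it by $S_{i+l}=\tau S_i$ to a bi-infinite chain $\bc_0$. All its
members are lifts of Seifert surfaces. The manifold between two consecutive
members of a chain is a \emph{step} of that chain. Let $t$ be the number of
steps between $S_0$ and $S_l$ whose nontrivial block has type $(2,1)$.

By Theorem \ref{thm:sfh}, the number $r$ is the product of the ranks of these
$l$ steps, and each factor is at least $2$. A step $N(S_i,S_{i+1})$ of type
$(2,1)$ is homotopy equivalent to $S_i$ with an annulus attached along its
boundary. Its first homology relative to $S_i$ is $\mathbb Z$, so its rank is
even. Hence
\begin{equation}\label{eq:floer}
l\le q\qquad\text{and}\qquad t\le a.
\end{equation}

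To compare an arbitrary level with $\bc_0$, let $\cC$ be the set of chains
that differ from $\bc_0$ only within some interval $[S_{-j},S_j]$ and have
all their steps elementary. Order $\cC$ by inclusion. By Lemma
\ref{lem:largest}, every finite chain extends to a member of $\cC$.

\begin{lem}\label{lem:contractible}
The poset $\cC$ is contractible, and so is the subposet of chains containing
a given level $T$.
\end{lem}

\begin{proof}
Let $\cC(S,U)$ be the poset of chains from $S$ to $U$ with elementary steps.
The two posets in the statement are increasing unions of the posets
$\cC(S_{-j},S_j)$ and $\cC(S_{-j},T)\times\cC(T,S_j)$, respectively. So it
suffices to show that $\cC(S,U)$ is contractible. We use induction on the
length of the longest chain in $[S,U]$. The case $S=U$ is trivial.

Let $Z$ be the largest level given by Lemma \ref{lem:largest}. Sending a
chain to its first member above $S$ defines an order-reversing map
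$\cC(S,U)\to(S,Z]$. For $Y\in(S,Z]$, consider the chains whose image is at
least $Y$. By Lemma \ref{lem:standard} we can insert $Y$ into each of them.
This is a deformation retraction onto a copy of $\cC(Y,U)$, which is
contractible by induction. By Quillen's fiber lemma
\cite[Proposition 1.6]{Qu}, the poset $\cC(S,U)$ is homotopy equivalent to
$(S,Z]$, which has a largest element.
\end{proof}

We now attach two kinds of labels to a level. The first comes from the rigid
blocks. By Lemmas \ref{lem:annuli}(2), \ref{lem:standard} and
\ref{lem:contractible}, all chains in $\cC$ have the same rigid blocks up to
isotopy. By Lemma \ref{lem:annuli}(4), the group of such a block is conjugate
into only one step of any of these chains. For a rigid block $B$ of $\bc_0$,
put $\varphi_B(T)=1$ if $\pi_1(B)$ is conjugate into $\Gamma_T$, and
$\varphi_B(T)=0$ otherwise. In any chain of $\cC$ containing $T$, the label
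$\varphi_B(T)$ records whether $B$ lies below $T$. It takes values in the
lattice $Q_B=\{0,1\}\cong NC(2,1)$.

The second kind comes from the toral blocks. A chain $\bc\in\cC$ has a dual
$G$-tree, whose vertices are the lifts of its steps and whose edges are its
walls. No step is a product, so each vertex stabilizer fixes only one vertex.
Therefore this tree is determined by $\bc$ up to a unique equivariant
isomorphism. Likewise, an inclusion $\bc\subset\bc'$ induces a unique
equivariant collapse map from the tree of $\bc'$ to that of $\bc$.

Call a maximal cyclic subgroup $C\le G$ \emph{active} if it contains the
stabilizer of a lift of a nontrivial toral block of $\bc_0$. The $C$-walls of
$\bc$ form a subtree $\Theta_C(\bc)$. Its vertices that contain a lift
$\widetilde V$ as in Lemma \ref{lem:annuli}(3) are its \emph{branch
vertices}. Once a generator of $C$ is fixed, $\widetilde V$ gives a cyclic
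order to the edges at such a vertex, and these edges are alternately lower
and upper. Any other vertex has at most one lower and one upper edge. So
$\Theta_C(\bc)$ is a planar tree. A vertex with no lower edge is a leaf, and
we call it a \emph{source}.

The tree $\Theta_C(\bc_0)$ is finite. To see this, recall from Theorem
\ref{thm:GF} that the $S_i$ are quasi-Fuchsian. A toral block of $\bc_0$ with
parabolic core therefore has boundary-parallel bottom annuli. This forces
$s=1$, and also $p=1$ because the longitude is not a proper power. So $C$ is
loxodromic. Its axis lies in the convex hull of the limit set of each
$C$-wall, and hence within a uniformly bounded distance of that wall. The
walls of $\bc_0$ form a locally finite family in $\mathbb H^3$, so only
finitely many are $C$-walls.

Let $\bc\subset\bc'$. Lemmas \ref{lem:annuli}(3) and \ref{lem:standard}
describe the collapse $\Theta_C(\bc')\to\Theta_C(\bc)$. The preimage of a
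branch vertex is the planar tree dual to the lifted diagrams that the new
levels cut on $\widetilde V$. It contains a branch vertex and no source. The
preimage of any other vertex is a monotone path, which contains a source
exactly when that vertex is a source. Since $\cC$ is connected, all the trees
$\Theta_C(\bc)$ are finite. For the same reason, the group of a nontrivial
toral block of any chain in $\cC$ lies in an active subgroup.

Moreover, the collapse induces a bijection between the sets of sources, which
preserves the cyclic order and the action of $C$. These bijections are
compatible with composition, and $\cC$ is simply connected. So they identify
the sets of sources of all the trees $\Theta_C(\bc)$ with a single cyclically
ordered set $E_C$.

Given a level $T$, choose $\bc\in\cC$ containing it. Let $\varphi_C(T)$ be
the partition of $E_C$ in which two distinct sources belong to the same part
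when the path between them in $\Theta_C(\bc)$ lies below $T$. This partition
is noncrossing and $C$-invariant. It is unchanged when $\bc$ is refined, so
by Lemma \ref{lem:contractible} it depends only on $T$. It takes values in
the lattice $Q_C$ of $C$-invariant noncrossing partitions of $E_C$.

\begin{lem}\label{lem:rank}
The lattice $Q_C$ is isomorphic to some $NC(s,p)$. Its rank is the number of
steps of $\bc_0$ whose nontrivial block has its group conjugate into $C$. All
but at most one of these steps have type $(2,1)$.
\end{lem}

\begin{proof}
The group $C$ acts on the finite planar tree $\Theta_C(\bc_0)$ without
inversions. So it acts by rotations about a vertex $v$, through a cyclic
group of some order $p$ that permutes the edges freely. The stabilizer in $C$
of a branch vertex is the stabilizer of its lifted block. It acts trivially
on the edges at a vertex of type $(2,1)$, and nontrivially at a vertex of
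type $(1,p')$. Hence all branch vertices have type $(2,1)$ if $p=1$. If
$p\ge2$, then $v$ has type $(1,p)$ and the others have type $(2,1)$.

Since $C$ is its own normalizer, the steps in the statement correspond to the
$C$-orbits of branch vertices. Suppose that $s-1$ of them have type $(2,1)$.
In the quotient tree, their vertices have two lower edges, the sources have
none, and every other vertex has one. A tree has one more vertex than it has
edges, so the quotient has $s$ sources. Thus $|E_C|=sp$ and
$Q_C\cong NC(s,p)$. Its rank is $s-1$ if $p=1$, and $s$ otherwise.
\end{proof}

Let $\varphi(T)$ be the collection of all the labels $\varphi_B(T)$ and
$\varphi_C(T)$, with one $C$ from each conjugacy class of active subgroups.
We order such collections coordinatewise.

\begin{prop}\label{prop:embed}
For levels $T$ and $T'$, we have $T\le T'$ if and only if
$\varphi(T)\le\varphi(T')$.
\end{prop}

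\begin{proof}
If $T<T'$, we can compute both labels in one chain. This gives
$\varphi(T)\le\varphi(T')$. The inequality is strict, because a step between
$T$ and $T'$ contains a nontrivial block. Passing that block either changes
some $\varphi_B$ or merges two parts of some $\varphi_C$.

We next prove a local statement. Let $T_1,T_2\le U$ cover a level $Y$.
\begin{itemize}
\item[$(**)$] There is a level $T_3\le U$ with $T_1,T_2\le T_3$ such that
$\varphi(T_3)\le\varphi(T')$ for every level $T'$ with
$\varphi(T_1),\varphi(T_2)\le\varphi(T')$.
\end{itemize}
By Lemmas \ref{lem:standard} and \ref{lem:largest}, we may assume that $T_1$
and $T_2$ are standard levels in an elementary $N(Y,Z)$ with $Z\le U$. Define
a standard level $T_3$ as follows. It passes above a rigid block when $T_1$
or $T_2$ does, and in each toral block its diagram is the join of theirs. The
required inequality is clear for the labels $\varphi_B$.

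For the labels $\varphi_C$, use a chain having $N(Y,Z)$ as a step. Let $v$ be
a branch vertex of $\Theta_C$ over this step. For each lower edge at $v$,
descend from it to a source. The resulting set $E_v$ of sources has the same
cyclic order as these edges, so the lifted diagram of $T_i$ at $v$ is a
noncrossing partition of $E_v$. The partition $\varphi_C(T_i)$ is generated
by $\varphi_C(Y)$ and these partitions of the sets $E_v$. The restriction of
$\varphi_C(T')$ to $E_v$ is noncrossing, and it dominates the partitions
given by $T_1$ and $T_2$. So it dominates their join. This proves $(**)$.

Now suppose that $\varphi(T)\le\varphi(T')$, and choose an interval $[Y,U]$
containing $T$ and $T'$. We show that $T\le T'$ by induction on the length of
the longest chain in $[Y,U]$. We may assume that $T\ne Y$. Then
$\varphi(T')>\varphi(Y)$, so $T'\ne Y$. Choose $T_1\le T$ and $T_2\le T'$
covering $Y$, and take $T_3$ as in $(**)$. Then
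$\varphi(T_3)\le\varphi(T')$, so induction in $[T_2,U]$ gives $T_3\le T'$.
Hence $T_1\le T'$, and induction in $[T_1,U]$ gives $T\le T'$.
\end{proof}

The translation $\tau$ preserves $\bc_0$. It permutes the rigid blocks and
the conjugacy classes of active subgroups, and it does so freely, since each
of them involves only finitely many steps. Choose one from each orbit. Let
$Q$ be the product of the corresponding lattices $Q_B$ and $Q_C$, and let
$\psi(T)\in Q$ consist of the corresponding labels. The other labels of $T$
are read off from the elements $\psi(\tau^jT)$. So by Proposition
\ref{prop:embed}, a level $T$ is determined by the sequence
$(\psi(\tau^jT))_{j\in\mathbb Z}$. If the factors of $Q$ have ranks
$l_1,\dots,l_b$, then Lemma \ref{lem:rank} and \eqref{eq:floer} give
\begin{equation}\label{eq:ranks}
\sum_i l_i=l\le q,\qquad \sum_i(l_i-1)\le\min(t,q-1)\le m-1.
\end{equation}

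It remains to count. A \emph{path} in a finite lattice is a nondecreasing
sequence $(\pi_i)_{i\in\mathbb Z}$ with $\pi_i=0$ for $i\ll0$ and $\pi_i=1$
for $i\gg0$. A \emph{shift} of a path is obtained by translating the index.

\begin{lem}\label{lem:paths}
Let $Q$ be a finite relatively complemented lattice with $0\ne1$, let $\rho$
be a path in $Q$, and let $e\ge1$. Up to shift, there are at most
$\zeta_Q(e+1)-\zeta_Q(e)$ paths $\pi$ with
$\rho_i\le\pi_i\le\rho_{i+e}$ for all $i$. Equality holds if $\rho$ takes
only the values $0$ and $1$.
\end{lem}

\begin{proof}
If $\rho$ takes only the values $0$ and $1$, then $\pi$ is given by an
arbitrary nondecreasing sequence of $e$ elements. Each shift class contains
exactly one such sequence whose last element is not $1$. There are
$\zeta_Q(e+1)-\zeta_Q(e)$ of these.

Otherwise $\rho_j=\theta\notin\{0,1\}$ for some $j$. Delete this term, by
setting $\rho'_i=\rho_i$ for $i<j$ and $\rho'_i=\rho_{i+1}$ for $i\ge j$. By
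induction on the number of such terms, it is enough to find an injection
$\pi\mapsto\pi'$ on paths that commutes with shifts and turns the
inequalities for $\rho$ into those for $\rho'$.

For each pair $u\le v$, fix a complement $\kappa(u,v)$ of
$u\vee(v\wedge\theta)$ in the interval $[u,v]$. Then
\[
\kappa(u,v)\wedge\theta=u\wedge\theta,\qquad
\kappa(u,v)\vee(v\wedge\theta)=v.
\]
Moreover $\kappa(u,v)=v$ if $\theta\le u$, and $\kappa(u,v)=u$ if
$v\le\theta$. Put $\pi'_i=\kappa(\pi_i,\pi_{i+1})$. This is a path, and the
construction commutes with shifts. It is injective because
$\pi_{i+1}=\pi'_i\vee(\pi'_{i+1}\wedge\theta)$.

Suppose that $\rho_i\le\pi_i\le\rho_{i+e}$ for all $i$. If $i<j$, then
$\pi'_i\ge\pi_i\ge\rho'_i$. If $i\ge j$, then $\theta\le\pi_i$, so
$\pi'_i=\pi_{i+1}\ge\rho'_i$. If $i+e<j$, then $\pi_{i+1}\le\theta$, so
$\pi'_i=\pi_i\le\rho'_{i+e}$. If $i+e\ge j$, then
$\pi'_i\le\pi_{i+1}\le\rho'_{i+e}$. Hence
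$\rho'_i\le\pi'_i\le\rho'_{i+e}$ for all $i$.
\end{proof}

\begin{lem}\label{lem:zeta}
Let $1\le m\le q$ be integers, and put $\zeta(x)=x^{q-m}\binom{mx}{m}$. Let
$Q$ be a product of lattices $NC(s_i,p_i)$ of positive ranks $l_1,\dots,l_b$,
with $\sum l_i\le q$ and $\sum(l_i-1)\le m-1$. Then
$\zeta_Q(e+1)-\zeta_Q(e)\le\zeta(e+1)-\zeta(e)$ for all $e\ge1$.
\end{lem}

\begin{proof}
Fix $x\ge1$. The function $F(y)=1/(x-y)$ is increasing and convex on $[0,1)$.
Put $\mu_1=F(0)$, and let $\mu_j$ be the mean of $F(1/j),\dots,F((j-1)/j)$
for $j\ge2$. Convexity gives
\[
F\Big(\frac ij\Big)\le\Big(1-\frac ij\Big)F\Big(\frac i{j+1}\Big)
+\frac ijF\Big(\frac{i+1}{j+1}\Big).
\]
Summing over $1\le i<j$ shows that $\mu_j\le\mu_{j+1}$ for $j\geq2$. Clearly
also $\mu_1\le\mu_2$.

The logarithmic derivative of $\binom{jx}{j}$ is $\mu_1+(j-1)\mu_j$. That of
$\frac1{j+1}\binom{(j+1)x}{j}$ is $\mu_1+\sum_{i=1}^{j-1}F(i/(j+1))$, which
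is no larger. Zeta polynomials are multiplicative, and each $l_i$ is at most
$m$. So Proposition \ref{prop:NC} gives
\[
\frac{\zeta_Q'}{\zeta_Q}\le\sum_i\big(l_i\mu_1+(l_i-1)(\mu_m-\mu_1)\big)
\le q\mu_1+(m-1)(\mu_m-\mu_1)=\frac{\zeta'}{\zeta}.
\]
As $\zeta_Q(1)=\zeta(1)=1$, we get first $\zeta_Q\le\zeta$ and then
$\zeta_Q'\le\zeta'$ on $[1,\infty)$. Now integrate from $e$ to $e+1$.
\end{proof}

\begin{thm}\label{thm:upper}
Let $K$ be a hyperbolic knot in $S^3$ of genus $g$ with
$r=\rk\HFK(K,g)>1$, and let $\zeta_r$ be as in \eqref{eq:zeta}. Then for
every genus $g$ Seifert surface $R$ of $K$ and all $k,d\ge1$,
\[
\nu_{k,d}(R)\le\zeta_r(kd+1)-\zeta_r(kd).
\]
\end{thm}

\begin{proof}
Represent a tuple counted by $\nu_{k,d}(R)$ by $k$ disjoint surfaces. List
their lifts from bottom to top as $(T_i)_{i\in\mathbb Z}$, so that
$T_{i+k}=\tau T_i$. Then $\pi_i=\psi(T_i)$ is a path in $Q$, and its shift
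class depends only on the tuple. Conversely, the path determines each $T_i$,
because $\psi(\tau^jT_i)=\pi_{i+jk}$. So different tuples give different
shift classes.

Any lift $T$ of a Seifert surface has, for each adjacent vertex of $MS(K)$, a
lift $T'$ of that vertex with $T\le T'\le\tau T$. Applying this at most $d$
times, we see that for each $i$ there is a $j$ with
$\tau^jR_0\le T_i\le\tau^{j+d}R_0$. These inequalities remain true if $j$ is
replaced by the largest integer $j_i$ with $\tau^{j_i}R_0\le T_i$. The
sequence $j_i$ is nondecreasing and $j_{i+k}=j_i+1$. So after a shift we have
$j_i=\lfloor i/k\rfloor$. Putting
$\rho_i=\psi(\tau^{\lfloor i/k\rfloor}R_0)$, we obtain
\[
\rho_i\le\pi_i\le\rho_{i+kd}\qquad\text{for all }i.
\]
The lattice $Q$ is relatively complemented by Proposition \ref{prop:NC}.
Lemma \ref{lem:paths} now gives
$\nu_{k,d}(R)\le\zeta_Q(kd+1)-\zeta_Q(kd)$. The result follows from
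\eqref{eq:ranks} and Lemma \ref{lem:zeta}.
\end{proof}

\begin{cor}\label{cor:n}
Let $K$ be a hyperbolic knot of genus $g$, let $n>0$, and suppose that
$\rk\HFK(K,g)<2^{n+1}$. Then every ball of radius $d\ge1$ in $MS(K)$ has at
most
\[
\binom{nd+n}{n}-\binom{nd}{n}
\]
vertices. In particular, a genus $g$ Seifert surface can be made disjoint
from at most $\binom{2n}{n}-2$ other genus $g$ Seifert surfaces, up to
equivalence.
\end{cor}

\begin{proof}
If $r=1$ then $MS(K)$ is a point by \cite{J3}. Otherwise $r$ has at most $n$
prime factors. In the last line of the preceding proof, apply Lemma
\ref{lem:zeta} with both $m$ and $q$ replaced by $n$.
\end{proof}

\begin{cor}
Let $K$ be a prime alternating knot of genus $g$, and let $a_g$ be the
leading coefficient of its Alexander polynomial. If $|a_g|>1$, then
\eqref{eq:main} holds with $r=|a_g|$. If $n>0$ and $|a_g|<2^{n+1}$, then the
conclusions of Corollary \ref{cor:n} hold.
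\end{cor}

\begin{proof}
We have $r=|a_g|$ by \cite{OS}. By \cite{Me}, the knot is either hyperbolic
or a torus knot, and in the second case $r=1$ and $MS(K)$ is a point.
\end{proof}

We finish by showing that these bounds are attained. Taking $r=2^n$ in the
next theorem gives equality in Corollary \ref{cor:n}. The construction uses
Hopf plumbing and the twist of Stallings \cite{St}.

\begin{thm}\label{thm:sharp}
For every $r>1$ and $d\ge1$ there is a hyperbolic knot $K$ in $S^3$, with a
minimal genus Seifert surface $R$, such that $\rk\HFK(K,g(K))=r$ and
\[
\nu_{k,d}(R)=\zeta_r(kd+1)-\zeta_r(kd)\qquad\text{for all }k\ge1.
\]
\end{thm}

\begin{proof}
Write $r=2^{m-1}p_1\cdots p_b$, where $b=q-m+1$ and the $p_i$ are prime. Let
$V_1$ be a sutured solid torus of type $(m,p_1)$, and let $V_i$ be one of
type $(1,p_i)$ for $i>1$. We take each $V_i$ to be unknotted in $S^3$, with
sutures that are longitudinal in the complementary solid torus. Let $V$ be
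their disjoint union. It has $\rk SFH(V)=r$ by Theorem \ref{thm:sfh}.

Call a Seifert surface $F$ of a knot \emph{adapted} if it satisfies two
conditions. First, $S^3(F)$ is the union of $V$ and a product, glued along
the sutures of $V$. Second, the cores $\alpha$ of the bottom annuli of $V$
form a non-separating system of curves in $F$, and so do the cores $\beta$ of
its top annuli. The product then defines a homeomorphism
$h\colon F\setminus\alpha\to F\setminus\beta$, up to isotopy.

If $F$ is adapted, the product part is connected and contains the suture of
$S^3(F)$. So $S^3(F)$ is obtained from $V$ by attaching product $1$-handles.
It is therefore a handlebody, and its Floer homology has rank $r$. By Theorem
\ref{thm:sfh}, the surface $F$ has minimal genus, and the top term of the
knot Floer homology of $\partial F$ has rank $r$.

\emph{Step 1: an adapted surface.}
We use a theorem of Honda, Kazez and Mati\'c \cite[Theorem 1.1]{HKM}. It says
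that a compact contact $3$-manifold with convex boundary becomes a product
sutured handlebody after removing a product sutured neighborhood of a
suitable graph whose endpoints lie on the dividing set. The complement of
$V_i$ is a solid torus with longitudinal sutures, and it carries a contact
structure with these dividing curves. Hence we can attach product handles to
$V_i$ inside $S^3$ so as to obtain the complement of a connected Seifert
surface of some link.

Take the boundary connected sum of these $b$ surfaces, and plumb Hopf bands
until the boundary is connected. On the complement, these operations only add
product handles. The components of $\alpha$ are linearly independent in the
first homology of the resulting surface $F_0$, and so are those of $\beta$.
Thus $F_0$ is adapted.

\emph{Step 2: separating the iterates of $\beta$.}
The $(d+2,1)$-cable of $\partial F_0$ has a Seifert surface $F_1$ made of
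$d+2$ parallel copies of $F_0$ and a fiber of the cable space. This surface
is adapted. The curves $\beta$ lie in the first copy, the curves $\alpha$ lie
in the last, and $h$ carries each copy except the last to the next one. So
the systems $\beta,h\beta,\dots,h^d\beta,\alpha$ are disjoint, and their
union is non-separating. Put
\[
\Lambda=\beta\cup h\beta\cup\dots\cup h^{d-1}\beta,
\]
and let $\Sigma_1$ be $F_1$ cut along $\Lambda$. It has genus at least $2$.

\emph{Step 3: modifying $h$ away from $\Lambda$.}
Choose disjoint arcs $e_+,e_-\subset\Sigma_1$ whose endpoints alternate along
$\partial F_1$, and an arc $\delta$ joining their midpoints and otherwise
disjoint from them. The frontier of a neighborhood of
$e_+\cup\delta\cup e_-$ consists of copies of $e_\pm$ and two further arcs
$\gamma_1,\gamma_2$. Since the genus is at least $2$, we can arrange that
both $\gamma_i$ are essential. Now apply a high power of a pseudo-Anosov map
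of $\Sigma_1$ to this configuration. We may then assume that, for each
component $y$ of $\alpha\cup h^d\beta$, no essential arc or curve in
$\Sigma_1$ misses both $y$ and $\gamma_1$.

Plumb a positive Hopf band along $e_+$ and a negative one along $e_-$. The
result is an adapted surface $R$ with connected boundary. Let $\Sigma$ be $R$
cut along $\Lambda$. Let $\lambda\subset\Sigma$ be the band sum along
$\delta$ of the cores of the two Hopf bands. It consists of $\gamma_1$,
$\gamma_2$ and one arc across each new band. It is unknotted in $S^3$, and
its surface framing is zero.

We claim that $\lambda$ and $y$ fill $\Sigma$, for each $y$ as above. Put $y$
in minimal position with $\gamma_1\cup\gamma_2$. Each complementary region of
$y\cup\gamma_1\cup\gamma_2$ in $\Sigma_1$ is a disc, or a collar of a
boundary curve coming from $\Lambda$. No region meets $\partial F_1$ in two
arcs. Otherwise an arc joining them would be inessential, and the disc it
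cuts off would contain some $\gamma_i$. So the four discs that meet
$\partial F_1$ combine with the four halves of the new bands into a collar of
$\partial R$. There is no bigon between $y$ and $\lambda$, because $\lambda$
crosses the cocore of each new band once and $y$ misses it. This proves the
claim.

For an integer $j$, perform $1/j$ surgery on a push-off of $\lambda$. The
ambient manifold is still $S^3$, and $R$ becomes an adapted surface of a knot
$K$. We place the plumbings and the surgery just below the top of $S^3(R)$.
Then their effect is to compose $h$ first with twists about the two Hopf
cores, and then with the $\pm j$th power of the twist about $\lambda$. From
now on $h$ denotes this new map.

All three twist curves miss $\Lambda$, so $h^i\beta$ is unchanged for $i<d$.
The Hopf cores can be made disjoint from $\lambda$. Hence, by the claim, each
component of $h^d\beta$ meets $\lambda$ essentially, and converges to
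$\lambda$ as a projective measured lamination on $\Sigma$ when $j\to\infty$.
Filling is an open condition on pairs of such laminations. So we can fix $j$
so large that each component of $h^d\beta$ fills $\Sigma$ together with
$\alpha$.

\emph{Step 4: the knot is hyperbolic.}
As $r>1$, the knot $K$ is not fibered, so it is not a torus knot. Suppose
that its exterior contains an essential torus, and put the torus in minimal
position with $R$. It meets $R$, because $S^3(R)$ is a handlebody. It meets
$S^3(R)$ in product annuli and essential annuli. The proof of Lemma
\ref{lem:annuli}(1) does not use hyperbolicity, so each of these annuli is
isotopic to one that lies in $V$ or is vertical in the product part.

Let $\mathcal O$ be the finite set of isotopy classes of the intersection
curves in $R$. None is parallel to $\partial R$, since otherwise they all
would be, and the torus would be boundary-parallel. Each member of
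$\mathcal O$ can be made disjoint from $\alpha$, and also from $\beta$. If it
is not a component of $\alpha$, its image under $h$ lies in $\mathcal O$. If
it is not a component of $\beta$, its image under $h^{-1}$ lies in
$\mathcal O$.

If $\mathcal O$ contains a component of $\beta$, then it contains a component
of $h^d\beta$. This is impossible, as that curve meets $\alpha$ essentially.
So $h^{-1}$ permutes $\mathcal O$. By induction on $i\le d$, each member of
$\mathcal O$ is then disjoint from $h^i\beta$ and is not one of its
components. It is thus a non-peripheral curve in $\Sigma$ that misses both
$\alpha$ and $h^d\beta$, contrary to Step 3. By Thurston's hyperbolization
theorem, $K$ is hyperbolic.

\emph{Step 5: counting the surfaces.}
In any maximal chain from $R_0$ to $\tau R_0$, each $V_i$ is cut into blocks
exactly one of which has type $(1,p_i)$. By Lemma \ref{lem:rank}, the lifts
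of the $V_i$ to $\Xt$ therefore belong to distinct conjugacy classes of
active subgroups. There are no rigid blocks. Choosing the lifts between $R_0$
and $\tau R_0$ as orbit representatives, we get
\[
Q=NC(m,p_1)\times NC(1,p_2)\times\dots\times NC(1,p_b),\qquad
\zeta_Q=\zeta_r.
\]

Extend $V$ upwards through the product regions that join annular
neighborhoods of $\beta,h\beta,\dots,h^{d-1}\beta$. This gives a copy
$\widehat V$ of $V$ embedded in $X$, which $k$ parallel copies of $R$ meet in
$kd$ successive copies of the diagram $1\in Q$. Given
$\pi_1\le\dots\le\pi_{kd}$ in $Q$, replace the $i$th of these by the diagram
$\pi_i$, keeping its boundary fixed. We obtain $k$ disjoint orientable
surfaces, each with Euler characteristic $\chi(R)$. Each is connected,
because $\Lambda$ is non-separating. So they are minimal genus Seifert
surfaces.

For $k=1$, denote the surface obtained in this way by
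$R(\pi_1,\dots,\pi_d)$. For general $k$, each of the $k$ surfaces has this
form. The case $k=2$ shows that $R(\pi_1,\dots,\pi_d)$ can be made disjoint
from $R(\pi_2,\dots,\pi_d,1)$. Since $R(1,\dots,1)=R$, all these surfaces lie
within distance $d$ of $R$.

The manifold $N(\tau^{-d}R_0,R_0)$ is a collar of $R_0$ with $d$ copies of
$V$ attached along the annuli around $\Lambda$. So it is elementary. One lift
$T$ of $R(\pi_1,\dots,\pi_d)$ is the standard level with diagram $\pi_i$ in
the copy $\tau^{-i}V$. Hence $\psi(\tau^iT)=\pi_i$ for $1\le i\le d$, while
$\psi(\tau^iT)=0$ for $i\le0$ and $\psi(\tau^iT)=1$ for $i>d$. It follows
that the proof of Theorem \ref{thm:upper} assigns to our $k$-tuple the path
\[
\dots,0,0,\pi_1,\dots,\pi_{kd},1,1,\dots.
\]
By Lemma \ref{lem:paths}, these paths fall into
$\zeta_r(kd+1)-\zeta_r(kd)$ shift classes. So $\nu_{k,d}(R)$ is at least this
number, and Theorem \ref{thm:upper} gives equality.
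\end{proof}

\begin{rem}
The genus of the knots in Theorem \ref{thm:sharp} grows with $d$. If the
genus is prescribed as well, then $d=6g-4$ in Theorem \ref{thm:upper} bounds
the size of the whole complex, by the diameter bound of \cite{CS}. We do not
claim that this consequence is sharp, and we have not determined the exact
maximum when both $g$ and $r$ are fixed.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AZ} I. Agol and Y. Zhang, \emph{Guts in sutured decompositions and
the Thurston norm}, arXiv:2203.12095.

\bibitem{Ba} J. E. Banks, \emph{On links with locally infinite Kakimizu
complexes}, Algebr. Geom. Topol. \textbf{11} (2011), 1445--1454.

\bibitem{CS} X. Chen and W. Shen, \emph{A linear bound on the diameter of the
Kakimizu complex for hyperbolic knots}, arXiv:2508.03353.

\bibitem{Fe} S. R. Fenley, \emph{Quasi-Fuchsian Seifert surfaces}, Math. Z.
\textbf{228} (1998), 221--227.

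\bibitem{FJR} S. Friedl, A. Juh\'asz, and J. Rasmussen, \emph{The
decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011),
431--478.

\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of $3$-manifolds},
J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{Ha} T. Haettel, \emph{A link condition for simplicial complexes, and
CUB spaces}, arXiv:2211.07857.

\bibitem{He} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86,
Princeton Univ. Press, 1976.

\bibitem{HKM} K. Honda, W. H. Kazez, and G. Mati\'c, \emph{The contact
invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009),
637--676.

\bibitem{Ja} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS
Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{J1} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds},
Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

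\bibitem{J2} A. Juh\'asz, \emph{Floer homology and surface decompositions},
Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem{J3} A. Juh\'asz, \emph{Knot Floer homology and Seifert surfaces},
Algebr. Geom. Topol. \textbf{8} (2008), 603--608.

\bibitem{J4} A. Juh\'asz, \emph{The sutured Floer homology polytope}, Geom.
Topol. \textbf{14} (2010), 1303--1354; arXiv:0802.3415.

\bibitem{Ka} O. Kakimizu, \emph{Finding disjoint incompressible spanning
surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem{Kr} G. Kreweras, \emph{Sur les partitions non crois\'ees d'un
cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{LT} M. Lackenby and A. Tsvietkova, \emph{Polynomially many surfaces
of fixed Euler characteristic in a hyperbolic $3$-manifold},
arXiv:2603.03716.

\bibitem{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating
knot and link complements}, Topology \textbf{23} (1984), 37--44.

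\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and
alternating knots}, Geom. Topol. \textbf{7} (2003), 225--254.

\bibitem{PS} P. Przytycki and J. Schultens, \emph{Contractibility of the
Kakimizu complex and symmetric Seifert surfaces}, Trans. Amer. Math. Soc.
\textbf{364} (2012), 1489--1508.

\bibitem{Qu} D. Quillen, \emph{Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Re} V. Reiner, \emph{Non-crossing partitions for classical
reflection groups}, Discrete Math. \textbf{177} (1997), 195--222.

\bibitem{SS} M. Sakuma and K. J. Shackleton, \emph{On the distance between
two Seifert surfaces of a knot}, Osaka J. Math. \textbf{46} (2009), 203--221.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Finding disjoint Seifert
surfaces}, Bull. London Math. Soc. \textbf{20} (1988), 61--64.

\bibitem{St} J. R. Stallings, \emph{Constructions of fibred knots and links},
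Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 55--60.

\bibitem{Ts} Y. Tsutsumi, \emph{Hyperbolic knots with a large number of
disjoint minimal genus Seifert surfaces}, Tokyo J. Math. \textbf{31} (2008),
253--258.

\bibitem{VS} L. G. Valdez-S\'anchez, \emph{The Kakimizu complex for genus one
hyperbolic knots in the $3$-sphere}, Algebr. Geom. Topol. \textbf{25} (2025).

\bibitem{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are
sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem{Wi} R. T. Wilson, \emph{Knots with infinitely many incompressible
Seifert surfaces}, J. Knot Theory Ramifications \textbf{17} (2008), 537--551.

\end{thebibliography}

\end{document}
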